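\documentclass{svproc}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\mainmatter

\title{Soliton resolution for the explicit solutions of the matrix modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Soliton resolution for the matrix modified KdV}
\institute{}
\maketitle

\begin{abstract}
We consider the solutions of the matrix modified KdV equation given by the formula of Carillo and Schiebold and by its extension to multiple poles. A necessary and sufficient condition on the parameters is found for the $L^1$-norm to stay bounded as $t\to+\infty$ or $t\to-\infty$. Whenever it holds, the solution splits into explicit simple-pole solutions moving on straight or logarithmic curves. Ranks and Jordan structure are arbitrary, and velocities may coincide. For Hermitian solutions with integrable initial value the condition is automatic.
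\end{abstract}

\section{Introduction}

The starting point of this article is Theorem 1 of Carillo and Schiebold \cite{CS}. It associates a solution of the matrix mKdV equation with numbers $k_1,\dots,k_N$ and arbitrary matrices $B_1,\dots,B_N$, away from the zeros of a determinant. It leaves open whether these zeros are true singularities, for which parameters the solution consists of solitons, and what these solitons are.

Several cases have been treated. Solutions with a common phase matrix are studied in \cite{CLS19,CLS25}, and asymptotic results for simple poles are given in \cite{CS24,Sch18}. For the matrix KdV equation, the change of polarization in a collision of simple-pole solitons is known from \cite{Gon,GV}; see also \cite{DMH17}. Scalar multiple-pole solutions split along logarithmic curves. This was found at low orders in \cite{Olm,WO}, and for arbitrary orders by Schiebold \cite{Sch17} in the case of the nonlinear Schr\"odinger equation. For recent work on the stability of vector multi-solitons we refer to \cite{HLS,LS}.

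Here the three questions are answered for the class of \cite{CS}, enlarged by poles of any order. The zeros of the determinant are poles of the solution. Theorem \ref{main} characterizes the parameters for which the $L^1$-norm stays bounded, and gives the complete asymptotics in this case. Theorem \ref{herm} removes all conditions in the Hermitian case. To our knowledge, neither the characterization nor the asymptotics for general matrix multiple poles has been obtained before. Since no assumption is made on the velocities, the result also covers overlapping groups of solitons and breathers in the scalar case.

\section{A solution class of the ${\sf d}\times{\sf d}$-matrix modified KdV equation and its asymptotics}

The equation under consideration is
\begin{equation}\label{mkdv}
V_t=V_{xxx}+3\{V^2,V_x\}.
\end{equation}
Let $A,b,c$ be complex matrices of sizes $n\times n$, $n\times{\sf d}$, ${\sf d}\times n$, such that $k+k'\ne0$ for all eigenvalues $k,k'$ of $A$. Let $X$ be the unique solution of $AX+XA=bc$, and put
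\begin{equation}\label{sol}
\begin{gathered}
E=e^{xA+tA^3},\qquad L=EX,\qquad \tau=\det(I+L^2),\\
F=cEb,\qquad V=c(I+L^2)^{-1}Eb .
\end{gathered}
\end{equation}
The solutions of \cite[Theorem 1]{CS} arise for $A=\diag(k_jI_{\sf d})$, $c=(B_1\ \dots\ B_N)$ and $b=(I_{\sf d}\ \dots\ I_{\sf d})^T$. Then $F=\sum_je^{k_jx+k_j^3t}B_j$.

The triple $(A,b,c)$ is \emph{minimal} if the ranges of the $A^jb$ span $\mathbb C^n$ and the kernels of the $cA^j$ intersect trivially. By uniqueness for Sylvester equations, $X$ maps into this span and vanishes on this intersection. Hence any triple can be reduced to a minimal one without changing $F$, $\tau$ or $V$. Minimal triples with the same $F$ are similar \cite{Kai}, so $\tau$ and $V$ depend only on $F$.

In particular, \cite[Theorem 1]{CS} shows that $V$ solves \eqref{mkdv} on $\{\tau\ne0\}$ if $A$ is diagonalizable. By continuity this holds for all $A$. Formulas of this generality are known \cite{JMP,Dem,DMH10}.

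From now on the triple is minimal and $n\ge1$. We write $|\cdot|$ for the operator norm, and set $\|V(\cdot,t)\|_{L^1}=\infty$ if $\tau(\cdot,t)\equiv0$.

\begin{proposition}\label{norm}
{\rm a)} If $\tau(\cdot,t)\not\equiv0$, each real zero of $\tau(\cdot,t)$ is a pole of $V(\cdot,t)$.

{\rm b)} If $V(\cdot,t_0)\in L^1(\mathbb R)$ for one $t_0$, then $V$ is also generated by a minimal triple whose spectrum lies in the open right half-plane.
\end{proposition}

We may therefore assume that $A$ is a direct sum of upper triangular Jordan blocks $J_j$ of sizes $n_j$, with eigenvalues
\[
k_j=a_j+\ii\beta_j,\qquad a_j\ge a:=\min_l a_l>0 .
\]
The $k_j$ need not be distinct. Put
\[
v_j=3\beta_j^2-a_j^2,\qquad \rho_j=v_j+3k_j^2=2a_j^2+6\ii a_j\beta_j\neq0 .
\]
Basis vectors are labelled $\alpha=(j,r)$ with $1\le r\le n_j$, and we write $k_\alpha=k_j$, and so on. Define
\begin{equation}\label{lam}
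\begin{gathered}
m_\alpha=n_j+1-2r,\qquad g_\alpha=(-1)^{r-1}\frac{(r-1)!}{(n_j-r)!},\\
\lambda_\alpha=g_\alpha(\rho_jt)^{m_\alpha}e^{k_jx+k_j^3t},\qquad
x_\alpha(t)=v_jt-\frac{m_\alpha}{a_j}\log|t| .
\end{gathered}
\end{equation}
Thus $|\lambda_\alpha|$ is a positive constant times $e^{a_j(x-x_\alpha(t))}$.

Fix a sign $\sigma$. Group the labels with the same curve $x_\alpha$ into \emph{clusters} $I_1,\dots,I_h$, numbered so that their curves satisfy $x_1(t)<\dots<x_h(t)$ for large $\sigma t$. Let $\delta(t)$ be the least distance between these curves, with $\delta=\infty$ if $h=1$. Put
\[
A_\nu=\diag(k_\alpha)_{\alpha\in I_\nu},\qquad \Lambda_\nu=\diag(\lambda_\alpha)_{\alpha\in I_\nu}.
\]

Let $\Pi=\bigoplus_j\Pi_j$, where $\Pi_j$ reverses the basis of the $j$-th Jordan block, and set $Y=\Pi X$, $\hat b=\Pi b$. The subscripts $<$ and $\nu$ refer to the index sets $I_1\cup\dots\cup I_{\nu-1}$ and $I_\nu$. If $Y_{<<}$ is invertible (an empty condition for $\nu=1$), define
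\begin{equation}\label{dress}
\begin{gathered}
\tilde Y_\nu=Y_{\nu\nu}-Y_{\nu<}Y_{<<}^{-1}Y_{<\nu},\\
\tilde b_\nu=\hat b_\nu-Y_{\nu<}Y_{<<}^{-1}\hat b_<,\qquad
\tilde c_\nu=c_\nu-c_<Y_{<<}^{-1}Y_{<\nu},\\
V_\nu=\tilde c_\nu\big(I+(\Lambda_\nu\tilde Y_\nu)^2\big)^{-1}\Lambda_\nu\tilde b_\nu .
\end{gathered}
\end{equation}

Finally, $\Lambda_\nu(x_\nu(t)+y,t)=e^{yA_\nu}\Omega_\nu(t)$, where
\[
\Omega_\nu(t)=\diag\Big(g_\alpha(\sigma\rho_\alpha)^{m_\alpha}
\exp\big[\ii\beta_\alpha\big(2|k_\alpha|^2t-\tfrac{m_\alpha}{a_\alpha}\log|t|\big)\big]\Big)_{\alpha\in I_\nu}.
\]
Let $\mathcal T_\nu$ be the compact set of limit points of $\Omega_\nu(t)$ as $t\to\sigma\infty$.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $\limsup_{t\to\sigma\infty}\|V(\cdot,t)\|_{L^1}<\infty$.
\item[\rm(ii)] On some half-plane $\sigma t\ge t_*$, $\tau$ has no zeros and the matrices $(E^{-1}\pm\ii X)^{-1}$ are bounded.
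\item[\rm(iii)] Successively for $\nu=1,\dots,h$, the matrix $\tilde Y_\nu$ is invertible and
\[
\det\big(I+(e^{yA_\nu}\Omega\tilde Y_\nu)^2\big)\ne0\quad\text{for all }y\in\mathbb R,\ \Omega\in\mathcal T_\nu .
\]
\end{enumerate}
If they hold, then for large $\sigma t$ we have $|V_\nu|\le Ce^{-a|x-x_\nu(t)|}$ and
\begin{equation}\label{res}
\Big\|V(\cdot,t)-\sum_{\nu=1}^hV_\nu(\cdot,t)\Big\|_{L^1\cap L^\infty}
\le C\Big(\frac{\log^2|t|}{|t|}+e^{-a\delta(t)/2}\Big).
\end{equation}
The right-hand side is $O(|t|^{-\kappa})$ for some $\kappa>0$. If $A$ is diagonal, its first term can be omitted and the convergence is exponential.
\end{theorem}

\begin{theorem}\label{herm}
Assume that
\begin{enumerate}
\item[\rm a)] $V(x,0)$ is Hermitian for all sufficiently negative $x$, or
\item[\rm b)] $F=\sum_je^{k_jx+k_j^3t}B_j$ with $k_j>0$, and there is $\gamma>0$ such that $|\mathrm{Im}\,\zeta^*B_j\zeta|\le\gamma\,\mathrm{Re}\,\zeta^*B_j\zeta$ for all $j$ and all $\zeta\in\mathbb C^{\sf d}$.
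\end{enumerate}
Then $V$ is smooth and bounded on $\mathbb R^2$, and \eqref{res} holds for both signs $\sigma$.
\end{theorem}

\begin{remark}\label{rem}\quad
\begin{enumerate}
\item[a)] Lemma \ref{schur} below gives $A_\nu\tilde Y_\nu+\tilde Y_\nu A_\nu=\tilde b_\nu\tilde c_\nu$. Hence $V_\nu$ is given by the formula of \cite{CS}, with the eigenvalues $k$ of $A_\nu$, which share one velocity, and the phase matrices
\[
\sum_{\alpha\in I_\nu,\ k_\alpha=k}g_\alpha(\rho_\alpha t)^{m_\alpha}\,\tilde c_\alpha\tilde b_\alpha .
\]
Here $\tilde c_\alpha$ are the columns of $\tilde c_\nu$, and $\tilde b_\alpha$ the rows of $\tilde b_\nu$.
\item[b)] Invertibility of $\tilde Y_\nu$ forces $(A_\nu,\tilde b_\nu,\tilde c_\nu)$ to be minimal. So the phase matrix of $k$ on the curve with exponent $m$ has rank equal to the number of Jordan blocks at $k$ for which $n_j>|m|$ and $n_j-m$ is odd.
\item[c)] If $A_\nu$ is real, it is a multiple of $I$ and $\Omega_\nu$ is constant. Then (iii) says for this $\nu$ that $\Omega_\nu\tilde Y_\nu$ has no eigenvalue in $\ii\mathbb R$.
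\item[d)] Theorem \ref{main} concerns large times. Outside the cases of Theorem \ref{herm}, it does not exclude poles during the interaction.
\end{enumerate}
\end{remark}

\section{Proofs}

Throughout, $\eps\in\{\ii,-\ii\}$. We put $K_\eps=E^{-1}+\eps X$ and, where $\tau\ne0$,
\[
R=(I+L^2)^{-1},\quad S=RE,\quad D=RLE,\quad p=cS,\quad q=cD .
\]
Then $G_\eps:=K_\eps^{-1}=S-\eps D$, and
\begin{equation}\label{avg}
V=pb=\tfrac12\sum_\eps cG_\eps b,\qquad S=G_\eps E^{-1}G_{-\eps}.
\end{equation}
In Subsections \ref{ss1}--\ref{ss3} the spectrum of $A$ is not restricted to a half-plane.

\subsection{An a priori bound}\label{ss1}

From $L_x=AL$ and $AL+LA=Ebc$ we get $R_x=-REbcLR$. So $u=cR$ and $w=cRL$ satisfy $u_x=-Vw$ and
\[
w_x=-VcRL^2+cR(Ebc-LA)=Vu-wA .
\]
Since $p=uE$ and $q=wE$,
\begin{equation}\label{ode}
p_x=pA-Vq,\qquad q_x=Vp .
\end{equation}
Next, $AK_\eps-K_{-\eps}A=\eps bc$. This gives the first of the following identities, and averaging over $\eps$ gives the second:
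\[
AG_\eps=G_{-\eps}(A-\eps bcG_\eps),\qquad AS=S(A-bq)+Dbp .
\]
Note that $cG_\eps=p-\eps q$. By induction on $j$, a bound for $p$ and $q$ yields bounds $|cA^jG_\eps|\le C$ and $|cA^jS|\le C|p|$ for $j<n$. By minimality, the matrix obtained by stacking these $cA^j$ has a left inverse. Thus
\begin{equation}\label{obs}
|p|+|q|\le Z_0\quad\Longrightarrow\quad |G_\eps|\le C(Z_0),\quad |S|\le C(Z_0)|p| .
\end{equation}

\begin{proof}[of Proposition \ref{norm}a)]
The function $V(\cdot,t)$ is meromorphic. If it is bounded near $x_0$, then so are $p,q$ by \eqref{ode}, and so is $G_\eps$ by \eqref{obs}. Hence both $K_\eps(x_0,t)$ are invertible, that is, $\tau(x_0,t)\ne0$. \qed
\end{proof}

\begin{lemma}\label{apriori}
If $\|V(\cdot,t)\|_{L^1}\le M$, then $G_\eps(\cdot,t)$ is bounded on $\mathbb R$ and $S(\cdot,t)\in L^1$. If the spectrum of $A$ lies in the open right half-plane, the bound for $G_\eps$ depends only on $M$ and the triple.
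\end{lemma}

\begin{proof}
By Proposition \ref{norm}a), $\tau(\cdot,t)$ has no real zero. Put
\[
Z=1+|p|+|q|,\qquad \mu(x)=\int_{x-1}^{x+1}|V| .
\]
The constants below depend only on $M$ and the triple. Gronwall's inequality for \eqref{ode} gives $Z(x')\le CZ(x)$ for $|x'-x|\le1$. Consequently
\[
|q(x\pm1)-q(x)|\le C\mu(x)Z(x),
\]
and by variation of constants
\[
|V(x+y)-p(x)e^{yA}b|\le C\mu(x)Z(x)\qquad(0\le y\le1).
\]
By minimality, $p\mapsto\int_0^1|pe^{yA}b|\,dy$ is a norm on the ${\sf d}\times n$-matrices. Integrating over $y$ and using $Z\ge1$, we obtain
\begin{equation}\label{pmu}
|p(x)|\le C\mu(x)Z(x).
\end{equation}
We apply this at $x\pm1$ and combine it with the estimate for $q$:
\[
Z(x\pm1)\le\big(1+C\mu(x)+C\mu(x\pm1)\big)Z(x).
\]
As $\sum_{j\in\mathbb Z}\mu(x+j)\le2M$, it follows that $Z(x+j)\le CZ(x)$ for all $j\in\mathbb Z$. So $Z$ is bounded, and \eqref{obs}, \eqref{pmu} give the first assertion. In the half-plane case $Z\to1$ as $x\to-\infty$, whence $Z\le C$. \qed
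\end{proof}

\subsection{The exponential of a Jordan block}

\begin{lemma}\label{jordan}
Let $U$ be the upper shift and $\Pi$ the reversal on $\mathbb C^m$, and let $g_r=(-1)^{r-1}(r-1)!/(m-r)!$. If $|s|$ is large and $s_2,s_3=O(|s|)$, then
\[
\exp(sU+s_2U^2+s_3U^3)=P\,\diag(g_rs^{m+1-2r})\,\Pi\,Q
\]
with $P,Q=I+O(|s|^{-1})$.
\end{lemma}

\begin{proof}
For $\Delta=\diag(s^{-r})$ we have $\Delta^{-1}U\Delta=U/s$. So the left-hand side equals $\Delta W\Delta^{-1}$ with $W=e^U+O(|s|^{-1})$.

The entries of $e^U\Pi$ are $1/(m+1-r-r')!$, read as $0$ if the argument is negative. After multiplication of row $r$ by $(m-r)!$, the $(r,r')$-entry is a monic polynomial of degree $r'-1$, independent of $r$, evaluated at $m-r$. By Vandermonde's formula, the leading principal minor of order $l$ of $e^U\Pi$ is $g_1\cdots g_l\ne0$.

Gaussian elimination therefore gives $W\Pi=T_-\Gamma T_+$. Here $T_-$ and $T_+$ are bounded lower and upper unitriangular matrices, and $\Gamma$ is diagonal with entries $g_r+O(|s|^{-1})$. Thus
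\[
\Delta W\Delta^{-1}=(\Delta T_-\Delta^{-1})\,(\Delta\Gamma\Pi\Delta^{-1})\,(\Delta\,\Pi T_+\Pi\,\Delta^{-1}).
\]
Both $T_-$ and $\Pi T_+\Pi$ are lower unitriangular, so the outer factors are $I+O(|s|^{-1})$. The middle factor is $\Gamma\diag(s^{m+1-2r})\Pi$. \qed
\end{proof}

\subsection{Eigenvalues outside the right half-plane}\label{ss3}

\begin{proof}[of Proposition \ref{norm}b)]
Take $A$ in Jordan form and $t=t_0$. Suppose that a block has a purely imaginary eigenvalue. Its singular values in $E^{-1}$ are comparable to those of $e^{-xU}$. By Lemma \ref{jordan}, for large $|x|$ one of them satisfies $C^{-1}|x|^{-1}\le s\le C$. Choose unit vectors with $E^{-1}\xi=s\zeta$ and $\zeta^*E^{-1}=s\xi^*$. By \eqref{avg},
\[
s=(\zeta^*K_\eps)\,S\,(K_{-\eps}\xi)\le C|S| .
\]
This contradicts $S\in L^1$.

Hence $A=A_+\oplus A_-$, with spectra in the open right and left half-planes. We partition all matrices accordingly. As $x\to-\infty$, $E_+$ and $E_-^{-1}$ tend to $0$. If $X_{--}\xi=0$, then $K_\eps$ applied to the vector $(-\eps E_+X_{+-}\xi,\ \xi)$ tends to $0$. Since $G_\eps$ is bounded, $\xi=0$. Thus $W=X_{--}^{-1}$ exists.

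We now reflect the eigenvalues of $A_-$, a device known from \cite{ABDM,DMH10}. Put
\begin{gather*}
A'=A_+\oplus(-A_-),\qquad
X'=\begin{pmatrix}X_{++}-X_{+-}WX_{-+}&-X_{+-}W\\-WX_{-+}&-W\end{pmatrix},\\
b'=\begin{pmatrix}I&-X_{+-}W\\0&-W\end{pmatrix}b,\qquad
c'=c\begin{pmatrix}I&0\\-WX_{-+}&-W\end{pmatrix}.
\end{gather*}
Multiplying $AX+XA=bc$ by the two triangular matrices gives $A'X'+X'A'=b'c'$.

For arbitrary $(x,t)$, substitute $y_-=\eps E_-z$ in the system $K_\eps y=b$. Using $\eps^2=-1$, it becomes
\[
K'_\eps\binom{y_+}{z}=b',\qquad\text{and}\qquad cy=c'\binom{y_+}{z}+\eps^{-1}c_-Wb_- .
\]
The same substitution in the homogeneous system shows that $K_\eps$ and $K_\eps'$ are invertible at the same points. The term $\eps^{-1}c_-Wb_-$ cancels in \eqref{avg}, so $V'=V$. It remains to reduce the new triple to a minimal one. \qed
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The next lemma is an instance of the invariance of displacement structure under Schur complementation \cite{KS}.

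\begin{lemma}\label{schur}
If $Y_{<<}$ is invertible, then $A_\nu\tilde Y_\nu+\tilde Y_\nu A_\nu=\tilde b_\nu\tilde c_\nu$.
\end{lemma}

\begin{proof}
Since $\Pi A\Pi=A^T$, we have $A^TY+YA=\hat bc$. The label $(j,r)$ lies in an earlier cluster than $(j,r+1)$. So $A$ is block upper triangular in the cluster order, with diagonal blocks $A_\nu$, and the equation may be restricted to $I_1\cup\dots\cup I_\nu$. Multiply it from the left and right by
\[
\Theta=\begin{pmatrix}-Y_{\nu<}Y_{<<}^{-1}&I\end{pmatrix},\qquad
\Theta'=\binom{-Y_{<<}^{-1}Y_{<\nu}}{I}.
\]
Now use $\Theta Y=(0\ \ \tilde Y_\nu)$, $Y\Theta'=\binom0{\tilde Y_\nu}$ and triangularity. \qed
\end{proof}

The implication (i)$\Rightarrow$(ii) is Lemma \ref{apriori}. We show that (ii) and (iii) are equivalent and imply \eqref{res}, from which (i) follows. Let $\sigma t$ be large, and put
\[
\Phi^0=\diag\Big(\frac1{1+|\lambda_\alpha|}\Big),\qquad
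\Psi^0=\diag\Big(\frac{\lambda_\alpha}{1+|\lambda_\alpha|}\Big).
\]

\smallskip\noindent\emph{Step 1: a bounded basis for the graph of $E$.}
We claim that there are invertible matrices $\Phi,\Psi$, depending on $(x,t)$, such that
\begin{equation}\label{graph}
E\Pi\Phi=\Psi,\qquad |\Phi-\Phi^0|+|\Psi-\Psi^0|\le\eta_1,\qquad
\|\eta_1(\cdot,t)\|_{L^1\cap L^\infty}\le C\frac{\log^2|t|}{|t|}.
\end{equation}
For diagonal $A$ we take $\Phi=\Phi^0$, $\Psi=\Psi^0$ and $\eta_1=0$. In general we treat each Jordan block separately. Let $y=x-v_jt$ and $\ell=(2n/a)\log|t|$. We have
\[
xJ_j+tJ_j^3=(k_jx+k_j^3t)I+(\rho_jt+y)U+3k_jtU^2+tU^3 .
\]
If $|y|\le\ell$, Lemma \ref{jordan} gives $E_j=P\diag(\lambda_{(j,r)})\Pi_jQ$ with $P,Q=I+O(|t|^{-1}\log|t|)$. We take $\Psi_j=P\Psi^0_j$ and $\Phi_j=\Pi_jQ^{-1}\Pi_j\Phi_j^0$.

For all $y$, both $|E_j^{\pm1}|$ and $|\lambda_{(j,r)}|^{\pm1}$ are at most $C(|t|+|y|)^{n-1}e^{\pm a_jy}$. For $\mp y>\ell$ this is $O(|t|^{-1}e^{-a|y|/4})$. If $y<-\ell$, we take $\Phi_j=I$ and $\Psi_j=E_j\Pi_j$. If $y>\ell$, we take $\Psi_j=\diag(\lambda_{(j,r)}/|\lambda_{(j,r)}|)$ and $\Phi_j=\Pi_jE_j^{-1}\Psi_j$. Adding the errors proves \eqref{graph}.

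\smallskip\noindent\emph{Step 2: reformulation of} (ii).
Put $M_\eps=\Phi+\eps Y\Psi=\Pi K_\eps\Psi$. Where $\tau\neq0$,
\begin{equation}\label{VM}
\Psi M_\eps^{-1}=G_\eps\Pi,\qquad \Phi M_\eps^{-1}=I-\eps YG_\eps\Pi,\qquad
V=\tfrac12\sum_\eps c\Psi M_\eps^{-1}\hat b .
\end{equation}
By \eqref{graph}, $\Phi$ and $\Psi$ are bounded and $|\Phi z|+|\Psi z|\ge C^{-1}|z|$ for all $z$. So $G_\eps$ is bounded if and only if $M_\eps^{-1}$ is. Since $M_\eps$ is bounded, (ii) holds if and only if both $|\det M_\eps|$ are bounded away from $0$, uniformly in $x$ and large $\sigma t$.

\smallskip\noindent\emph{Step 3: localization.}
Cut the $x$-axis at the midpoints between neighbouring $x_\nu(t)$ into intervals $\mathcal J_\nu\ni x_\nu(t)$. On $\mathcal J_\nu$, define $(\Phi^\nu,\Psi^\nu)$ by changing the $\alpha$-th diagonal entries of $(\Phi^0,\Psi^0)$ to $(0,\lambda_\alpha/|\lambda_\alpha|)$ in the clusters before $I_\nu$, and to $(1,0)$ in the clusters after $I_\nu$. This change is at most $C\eta_2$, where
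\[
\eta_2=\sum_{\nu'\ne\nu}e^{-a|x-x_{\nu'}(t)|}\ \text{ on }\mathcal J_\nu,\qquad
\|\eta_2(\cdot,t)\|_{L^1\cap L^\infty}\le Ce^{-a\delta(t)/2}.
\]
Thus $M^\nu_\eps=\Phi^\nu+\eps Y\Psi^\nu$ differs from $M_\eps$ by $O(\eta_1+\eta_2)$ on $\mathcal J_\nu$.

The columns of $M_\eps^\nu$ belonging to clusters after $I_\nu$ are standard basis vectors. Its block on $I_1\cup\dots\cup I_\nu$ is
\[
\mathcal M_\eps=\begin{pmatrix}\eps Y_{<<}&\eps Y_{<\nu}\\ \eps Y_{\nu<}&\Lambda_\nu^{-1}+\eps Y_{\nu\nu}\end{pmatrix}
\]
times the corresponding block of $\Psi^\nu$. Suppose that $Y_{<<}$ is invertible. The Schur complement of $\eps Y_{<<}$ in $\mathcal M_\eps$ is $\Lambda_\nu^{-1}+\eps\tilde Y_\nu$. With $y=x-x_\nu(t)$, this gives
\begin{equation}\label{det}
\begin{gathered}
|\det M^\nu_\eps|=|\det Y_{<<}|\,f_{\nu,\eps}(y,\Omega_\nu(t)),\\
f_{\nu,\eps}(y,\Omega)=\frac{|\det(I+\eps e^{yA_\nu}\Omega\tilde Y_\nu)|}{\prod_{\alpha\in I_\nu}(1+e^{a_\alpha y}|\Omega_{\alpha\alpha}|)} .
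\end{gathered}
\end{equation}
Where this is nonzero, $\Psi^\nu(M_\eps^\nu)^{-1}$ is $\mathcal M_\eps^{-1}$ bordered by zeros. Hence
\[
c\Psi^\nu(M^\nu_\eps)^{-1}\hat b
=\eps^{-1}c_<Y_{<<}^{-1}\hat b_<+\tilde c_\nu(\Lambda_\nu^{-1}+\eps\tilde Y_\nu)^{-1}\tilde b_\nu .
\]
The average of the right-hand side over $\eps$ is $V_\nu$. By \eqref{VM} and the resolvent identity, for large $\sigma t$,
\begin{equation}\label{loc}
|V-V_\nu|\le C(\eta_1+\eta_2)
\end{equation}
on any part of $\mathcal J_\nu$ where both $f_{\nu,\eps}$ have a fixed positive lower bound.

\smallskip\noindent\emph{Step 4:} (ii)$\Leftrightarrow$(iii).
The matrices $\Omega_\nu(t)$ lie in a compact torus $\mathbb T_\nu$ of diagonal matrices whose entries have fixed moduli. The function $f_{\nu,\eps}$ extends continuously to $[-\infty,\infty]\times\mathbb T_\nu$, with the values $1$ at $y=-\infty$ and $|\det\tilde Y_\nu|$ at $y=+\infty$.

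Assume (ii), and assume inductively that $Y_{<<}$ is invertible. For fixed $y$, the point $x_\nu(t)+y$ eventually lies in $\mathcal J_\nu$. By Step 2 and \eqref{det}, $f_{\nu,\eps}$ has a positive lower bound on $\mathbb R\times\mathcal T_\nu$. Letting $y\to+\infty$ shows that $\tilde Y_\nu$ is invertible. Therefore the principal submatrix of $Y$ on $I_1\cup\dots\cup I_\nu$ is invertible, and the induction continues. This proves (iii).

Conversely, (iii) says that $f_{\nu,\eps}>0$ on the compact set $[-\infty,\infty]\times\mathcal T_\nu$. The distance from $\Omega_\nu(t)$ to $\mathcal T_\nu$ tends to $0$. So $f_{\nu,\eps}(y,\Omega_\nu(t))\ge C^{-1}$ for all $y$ and large $\sigma t$, and (ii) follows from Steps 2 and 3.

\smallskip\noindent\emph{Step 5: the estimate.}
Under (iii), the lower bound just obtained shows that
\[
\tilde G_\eps:=(\Lambda_\nu^{-1}+\eps\tilde Y_\nu)^{-1}=\Psi^0_\nu(\Phi_\nu^0+\eps\tilde Y_\nu\Psi^0_\nu)^{-1}
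\]
is bounded, and is $O(e^{ay})$ for $y\le0$. As in \eqref{avg},
\[
V_\nu=\tfrac12\sum_\eps\tilde c_\nu\tilde G_\eps\tilde b_\nu=\tilde c_\nu\tilde G_\eps\Lambda_\nu^{-1}\tilde G_{-\eps}\tilde b_\nu .
\]
The first expression for $y\le0$ and the second for $y\ge0$ give $|V_\nu|\le Ce^{-a|y|}$. Hence $\sum_{\nu'\ne\nu}|V_{\nu'}|\le C\eta_2$ on $\mathcal J_\nu$. Together with \eqref{loc}, this proves \eqref{res}. Finally, $\delta(t)\ge C^{-1}\log|t|$ in general, and $\delta(t)\ge C^{-1}|t|$ if $A$ is diagonal. \qed

\subsection{Proof of Theorem \ref{herm}}

We use Hankel operators on $L^2(\mathbb R_+;\mathbb C^{\sf d})$, in the tradition of \cite{Poe}. Define
\[
(\mathcal O\xi)(s)=ce^{-sA}\xi,\qquad \mathcal Cf=\int_0^\infty e^{-sA}bf(s)\,ds .
\]
Then $X=\mathcal{CO}$, and $H=\mathcal OE\mathcal C$ is the finite rank operator with kernel $F(x-s-s',t)$. We have
\[
\det(I+\eps L)=\det(I+\eps H),\qquad
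\mathcal OG_\eps\mathcal C=\eps^{-1}\big(I-(I+\eps H)^{-1}\big).
\]
By minimality, $\mathcal O$ has a bounded left inverse and $\mathcal C$ has a right inverse. It is therefore enough to bound $(I+\eps H)^{-1}$ uniformly on $\mathbb R^2$. Then $G_\eps$ is bounded on $\mathbb R^2$, so $V$ is smooth and bounded and (ii) holds for both signs.

In case b), with $f_j=\int_0^\infty e^{-k_js}f(s)\,ds$,
\[
\langle Hf,f\rangle=\sum_je^{k_jx+k_j^3t}f_j^*B_jf_j .
\]
The numerical range of $H$ thus lies in the sector $|\mathrm{Im}\,z|\le\gamma\,\mathrm{Re}\,z$, and $|(I+\eps H)^{-1}|\le\sqrt{1+\gamma^2}$.

In case a) it suffices to show $F=F^*$, since then $H$ is self-adjoint. We have
\begin{equation}\label{cubic}
V=F-(cE\mathcal C)\,H(I+H^2)^{-1}\,(\mathcal OEb),
\end{equation}
where $cE\mathcal C$ and $\mathcal OEb$ have the kernel $F(x-s,t)$. Replacing $F$ by $F^*$ replaces $V$ by $V^*$.

Set $t=0$, fix $0<a'<a$, and put $\|F\|_x=\sup_{y\le x}e^{a'(x-y)}|F(y,0)|$. This tends to $0$ as $x\to-\infty$. The operators $cE\mathcal C$, $H$, $\mathcal OEb$ are linear in $F$ and have norm at most $C\|F\|_x$. Subtract the formulas \eqref{cubic} for $F$ and for $F^*$. Since $V=V^*$, there is an $x_0$ such that
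\[
|F(x,0)-F(x,0)^*|\le\tfrac12\|F-F^*\|_x\qquad(x\le x_0).
\]
Hence $\|F-F^*\|_{x_0}\le\frac12\|F-F^*\|_{x_0}$, so this norm vanishes. All $cA^jb$ are therefore Hermitian, and so is $F(x,t)$ for all $(x,t)$. \qed

\section{Explicit solutions}

For $k>0$ we denote the matrix 1-soliton by
\[
V[k,B]=e^{\theta}B\Big(I+\frac{e^{2\theta}}{4k^2}B^2\Big)^{-1},\qquad\theta=kx+k^3t .
\]

\subsection{Real simple poles with arbitrary matrix parameters}

Consider the solution of \cite{CS} with distinct $k_j>0$ and nonzero $B_j$. Number the $k_j$ decreasingly if $\sigma=+$ and increasingly if $\sigma=-$. Call $B$ \emph{admissible} if $\ker B^2=\ker B$ and $B$ has no eigenvalue in $\ii\mathbb R\setminus\{0\}$.

Start from $B_j^{(1)}=B_j$. As long as $B^{(\nu)}_\nu$ is admissible, let $P_\nu$ be the projection onto its range along its kernel, and put
\begin{equation}\label{rec}
B_j^{(\nu+1)}=\Big(I-\frac{2k_\nu P_\nu}{k_\nu+k_j}\Big)B_j^{(\nu)}\Big(I-\frac{2k_\nu P_\nu}{k_\nu+k_j}\Big)\qquad(j>\nu).
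\end{equation}
This is the polarization map familiar from matrix KdV \cite{Gon,GV}. The point of the next statement is that the criterion is exact.

\begin{corollary}\label{cor}
The solution $V$ is bounded on some half-plane $\sigma t\ge t_*$ if and only if all $B_\nu^{(\nu)}$ are admissible. In this case $V-\sum_\nu V[k_\nu,B_\nu^{(\nu)}]$ tends to $0$ exponentially in $L^1\cap L^\infty$ as $t\to\sigma\infty$.
\end{corollary}

\begin{proof}
Full rank factorizations $B_j=c_jb_j$ give a minimal triple with $Y_{ij}=b_ic_j/(k_i+k_j)$ and $\Omega_\nu=I$. The matrix $B_1$ is admissible exactly if $b_1c_1$ has no eigenvalue in $\ii\mathbb R$. In that case $P_1=c_1(b_1c_1)^{-1}b_1$.

Eliminating the first block multiplies $c_j$ from the left, and $b_j$ from the right, by the invertible matrix $I-2k_1P_1/(k_1+k_j)$. By the computation in Lemma \ref{schur}, the Schur complement has the same form as $Y$ in terms of the new factors. Iteration gives $\tilde c_\nu\tilde b_\nu=B_\nu^{(\nu)}$. By Remark \ref{rem}c), admissibility of all these matrices is condition (iii), and Theorem \ref{main} gives sufficiency.

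Conversely, let $B=B_\nu^{(\nu)}$ be the first matrix that is not admissible. By \eqref{loc}, $V(y-k_\nu^2t,t)$ tends to $V[k_\nu,B](y,0)$ for all but finitely many $y$. This limit has a pole if $B$ has a nonzero imaginary eigenvalue. If instead $B^2\zeta=0\ne B\zeta$, it maps $\zeta$ to $e^{k_\nu y}B\zeta$. In both cases it is unbounded in $y$. \qed
\end{proof}

If all $B_j$ are invertible, \eqref{rec} is multiplication by $\big((k_j-k_\nu)/(k_j+k_\nu)\big)^2$. The criterion then only asks that no $B_j$ have an imaginary eigenvalue. This covers the rotation example and Example 2 of \cite{CS}, both of which are globally regular by Theorem \ref{herm}.

\begin{example}
The two time directions are independent. Let $0<k_1<k_2$ and
\[
B_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad B_2=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\]
With $\ell_j=e^{k_jx+k_j^3t}$ we find
\[
\det(I+\eps L)=1+\frac{\eps\ell_1}{2k_1}+\frac{\ell_1\ell_2}{(k_1+k_2)^2}\neq0 .
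\]
So $V$ is real and smooth on $\mathbb R^2$. As $t\to-\infty$ it splits into two solitons, with the phase matrices $B_1$ and
\[
\begin{pmatrix}r^2&-r\\ r&-1\end{pmatrix},\qquad r=\frac{k_2-k_1}{k_2+k_1}.
\]
But $B_2^2=0$, so $V(y-k_2^2t,t)\to e^{k_2y}B_2$ as $t\to+\infty$. Hence $\sup_x|V(x,t)|\to\infty$.
\end{example}

\subsection{A multiple pole with invertible leading coefficient}

Let $k>0$ and
\[
F=\sum_{l=0}^{m-1}\frac1{l!}\,\partial_k^l(e^{kx+k^3t})\,B_l ,
\]
where $B=B_{m-1}$ is invertible and the other $B_l$ are arbitrary. A minimal triple is $A=(kI+U)\otimes I_{\sf d}$, $c=(I\ 0\ \dots\ 0)$, with $b$ the block column of $B_0,\dots,B_{m-1}$.

Let $T$ be the lower triangular block Toeplitz matrix with first block column $\hat b$. It commutes with $A^T$, so $Y=T(Y_0\otimes I_{\sf d})$ with
\[
(Y_0)_{rr'}=(-1)^{r+r'}\binom{r+r'-2}{r-1}(2k)^{1-r-r'} .
\]
The pivots of the Pascal matrix are all $1$, which gives $\tilde Y_r=(2k)^{1-2r}B$. Each $\tilde c_r$ is a multiple of $I$, so $\tilde c_r\tilde b_r=2k\tilde Y_r$ by Lemma \ref{schur}.

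Thus the $L^1$-norm stays bounded as $t\to\sigma\infty$ if and only if $B$ has no imaginary eigenvalue. In that case, up to the error in \eqref{res},
\[
V\approx\sum_{r=1}^mV\Big[k,\ (-1)^{r-1}\frac{(r-1)!}{(m-r)!}\,\frac{(2k^2t)^{m+1-2r}}{(2k)^{2r-2}}\,B\Big].
\]

\subsection{A double pole with two polarizations}

If the leading coefficient is singular, the solitons produced by a single pole can have different polarizations. For $k>0$ and real $\gamma$, take
\[
A=\begin{pmatrix}k&1\\0&k\end{pmatrix},\qquad c=\begin{pmatrix}1&0\\0&\gamma\end{pmatrix},\qquad b=\Pi c^T,\qquad
F=e^\theta\begin{pmatrix}x+3k^2t&\gamma\\ \gamma&0\end{pmatrix}.
\]
By \eqref{cubic} the solution is real symmetric, so Theorem \ref{herm} applies. We find $Y_{11}=1/(2k)$ and $Y_{12}=Y_{21}=-1/(4k^2)$. Hence
\[
\tilde c_1=\tilde b_1^T=(1,0)^T,\qquad \tilde c_2=\tilde b_2^T=\zeta:=\big(1/(2k),\gamma\big)^T .
\]
Let $\pi_1,\pi_2$ be the orthogonal projections onto these two vectors. As $t\to\sigma\infty$,
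\[
V\approx\sigma k\Big[\operatorname{sech}\big(\theta+\log(k|t|)\big)\,\pi_1
-\operatorname{sech}\Big(\theta-\log\frac{4k^3|t|}{|\zeta|^2}\Big)\,\pi_2\Big].
\]
The two solitons have equal amplitude, and their polarizations enclose the angle $\arctan(2k|\gamma|)$. For $\gamma=0$ we recover the scalar soliton--antisoliton pair of \cite{WO}, at distance $(2/k)\log(4k^3|t|)$.

\end{document}
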